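\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\tM}{\widetilde M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\numberwithin{equation}{section}

\title{Marked Poincar\'e rigidity via the boundary at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g_0)$ be a closed hyperbolic manifold of dimension at least three. Butt, Erchenko, Humbert, Lefeuvre and Wilkinson proved that a metric close to $g_0$, with the same marked Poincar\'e determinant (MPD) and the same normalized total scalar curvature, is homothetic to $g_0$. We give a short proof that needs no linearization, X-ray transform or microlocal analysis, and that applies to all strictly $1/4$-pinched metrics. The main step uses Taylor's formula to show that the boundary map is $C^1$. Together with a theorem of Hamenst\"adt, the argument also shows that the hypothesis on the scalar curvature can be dropped.
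\end{abstract}
\maketitle

\section{Introduction}

The marked Poincar\'e determinant records the factor by which each closed geodesic of a negatively curved manifold expands unstable volume. It was introduced by Butt, Erchenko, Humbert, Lefeuvre and Wilkinson \cite{BEHLW}. Their main theorem says that this invariant and the normalized total scalar curvature determine a hyperbolic metric among nearby metrics, up to homothety. This paper gives a more elementary proof of that theorem. The proof is not perturbative, and it replaces the $C^N$ neighborhood by a curvature condition.

As in \cite{BEHLW}, the manifold $M$ is closed, connected and orientable, and all metrics are smooth. We take $n=\dim M\geq 3$. The metric $g_0$ has constant curvature $-1$, and $g$ has negative sectional curvature.

\subsection{Marked Poincar\'e rigidity}
Write $\phi^t$ for the geodesic flow of $g$ on the unit tangent bundle $SM$, write $X$ for its generator, and let $\R X\oplus E_s\oplus E_u$ be the Anosov splitting.

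\begin{definition}[\cite{BEHLW}]
Given a nontrivial free homotopy class $\gamma$, let $\ell_g(\gamma)$ be the length of its closed geodesic, and let $v\in SM$ be tangent to that geodesic. The \emph{marked Poincar\'e determinant} (MPD) of $g$ is the function
\[
\mathcal P_g(\gamma)=\det\big(D_v\phi^{\ell_g(\gamma)}|_{E_u}\big).
\]
\end{definition}

The \emph{normalized total scalar curvature} is
\[
\mathcal S(g)=\Vol_g(M)^{(2-n)/n}\int_M\mathrm{Scal}_g\,d\mathrm{vol}_g .
\]
Both $\mathcal P$ and $\mathcal S$ are unchanged by scaling and by the group $\mathrm{Diff}^0(M)$ of smooth diffeomorphisms homotopic to the identity. We call $g$ \emph{strictly $1/4$-pinched} if its sectional curvatures lie in $(-4\lambda,-\lambda]$ for some $\lambda>0$.

\begin{theorem}\label{thm:main}
Let $(M,g_0)$ be a closed hyperbolic manifold of dimension $n\geq3$, and let $g$ be a strictly $1/4$-pinched metric on $M$. Then
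\[
\mathcal P_g=\mathcal P_{g_0}\quad\text{and}\quad\mathcal S(g)=\mathcal S(g_0)
\]
if and only if $\psi^*g=cg_0$ for some $\psi\in\mathrm{Diff}^0(M)$ and $c>0$.
\end{theorem}

Every metric sufficiently $C^2$-close to $g_0$ is strictly $1/4$-pinched. Hence Theorem~\ref{thm:main} contains the main theorem of \cite{BEHLW} (Theorem 1.3 there), with $N=2$.

The scalar curvature enters only at the end, through an integral of the Riccati equation. If one replaces that step by Hamenst\"adt's marked length spectrum rigidity theorem, one obtains more.

\begin{theorem}\label{thm:alone}
For $g_0$ and $g$ as in Theorem~\ref{thm:main}, the equality $\mathcal P_g=\mathcal P_{g_0}$ alone implies that $\psi^*g=cg_0$ for some $\psi\in\mathrm{Diff}^0(M)$ and $c>0$.
\end{theorem}

For $n\geq3$, this removes the hypothesis on the Lichnerowicz Laplacian from \cite[Theorem 1.5]{BEHLW}. It also proves the conjecture of that paper when one metric is hyperbolic and the other is strictly $1/4$-pinched.

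\begin{remark}
Pinching is used only to know that the Anosov splitting is $C^{1+\theta}$ for some $\theta>0$. Unlike the method of \cite{BEHLW}, ours gives no stability estimate.
\end{remark}

\subsection{Marked length spectrum rigidity}
The proof in \cite{BEHLW} is modeled on the local rigidity theorem of Guillarmou--Lefeuvre for the marked length spectrum \cite{GL19}. It expands $\mathcal P_g$ and $\mathcal S(g)$ at $g_0$ in a slice for the diffeomorphism group. It then relies on the smooth dependence of the horospheres on the metric, the injectivity of the X-ray transform, an approximate Liv\v sic theorem, and microlocal estimates for the generalized X-ray transform. None of these tools appears below.

Our argument is closer to the work of Hamenst\"adt. She showed that $C^1$ orbit equivalent geodesic flows in negative curvature are conjugate up to a constant change of speed \cite[\S4]{Ham99}, using her classification of invariant two-forms \cite{Ham95}. With the theorem of Besson--Courtois--Gallot \cite{BCG}, she also proved that $\ell_g=\ell_{g_0}$ forces $g$ to be isometric to $g_0$; see also \cite[Corollary 1.1]{Fang}. Section~\ref{sec:rigidity} follows her use of invariant two-forms, in an easy homogeneous case that we prove directly. Her results and \cite{BCG} are not used in the proof of Theorem~\ref{thm:main}.

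\subsection{Rigidity of Lyapunov exponents and of entropies}
Butler \cite{But18} proved that $g$ has constant curvature if all the unstable eigenvalues on each closed orbit have the same modulus. The MPD gives only the product of these eigenvalues. For Anosov systems with one-dimensional unstable bundle, this product already yields smoothness of conjugacies, by work of de la Llave \cite{dlL92}. In higher dimensions, Gogolev--Rodriguez Hertz \cite{GRH} obtain smoothness by matching functions that are known to be $C^1$. We also match two functions, but ours are a priori only H\"older continuous.

The passage from periodic data to an identity on the boundary, in Section~\ref{sec:infinity}, is standard \cite{Led95,Ham99}. An analogous identity between volume forms is the starting point of the recent preprint \cite{OAI} on Katok's entropy conjecture. The final integration of the Riccati equation is the classical one by which Freire--Ma\~n\'e \cite{FM82} bound the Liouville entropy. To our knowledge, the new ingredient is the regularity argument of Section~\ref{sec:regularity}.

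\subsection{Strategy of the proof}

\subsubsection*{Regularity}
Let $h$ be the natural map from the ideal boundary of $g$ to that of $g_0$. The Liv\v sic theorem turns $\mathcal P_g=\mathcal P_{g_0}$ into an identity
\[
2(n-1)\log|h(z)-h(z')|=\Psi(b_z,\beta_z;b_{z'},\beta_{z'})+\mathrm{const}.
\]
The Busemann function $b_z$ of $g$ is $C^{1+\theta}$ in $z$, while $\beta_z$ is only as regular in $z$ as $h$ is. However, $\Psi$ is \emph{affine} in $(\beta_z,\beta_{z'})$. Take a second difference in each of the two variables. To leading order, the left side is quadratic in the second difference of $h$, whereas every term on the right contains a second difference of $b$. Thus any H\"older exponent of $h$ can be improved, and $h$ is $C^1$.

\subsubsection*{Rigidity}
Once $h$ is $C^1$, the symplectic forms on the two spaces of geodesics can be compared, and they are proportional. Stokes' theorem then gives the volume of $g$ and the average mean curvature of its horospheres. The Riccati equation shows that $\mathcal S(g_0)-\mathcal S(g)$ is a positive multiple of the variance of their principal curvatures.

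\subsection*{Organization of the paper}
Section~\ref{sec:prelim} lists the classical facts that we use. Section~\ref{sec:infinity} derives the boundary identity, and Section~\ref{sec:regularity} shows that $h$ is a $C^1$ diffeomorphism. Theorems~\ref{thm:main} and~\ref{thm:alone} are proved in Section~\ref{sec:rigidity}.

\section{Preliminaries}\label{sec:prelim}

Put $m=n-1$ and assume that $g$ is strictly $1/4$-pinched. Let $\Gamma$ be the deck group of the universal cover $\tM$. We regard functions on $SM$ as $\Gamma$-invariant functions on $S\tM$, and we write $x$ for the foot point of a vector $v$.

\subsection{Horospheres}
Fix $o\in\tM$ and identify the ideal boundary of $(\tM,g)$ with the smooth sphere $Z=S_o\tM$. Let $v^\pm\in Z$ be the endpoints of the geodesic of $v$. For $z\in Z$, let $b_z$ be the Busemann function with $b_z(o)=0$, so that $v_z=-\nabla b_z$ is the unit vector field pointing to $z$. Set
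\[
U(v)=\nabla^2b_{v^+}(x)|_{v^\perp},\qquad \bar U(v)=U(-v),\qquad u=\tr U .
\]
The operators $U$ and $\bar U$ are positive definite. Stable Jacobi fields satisfy $J'=-UJ$, and unstable ones satisfy $J'=\bar UJ$. With $R_v=R(\cdot,v)v$, the Riccati equations are
\begin{equation}\label{eq:riccati}
XU=U^2+R_v,\qquad X\bar U=-\bar U^2-R_v .
\end{equation}
Adding them gives $X(U+\bar U)=U(U+\bar U)-(U+\bar U)\bar U$, and hence
\begin{equation}\label{eq:det}
X\log\det(U+\bar U)=\tr U-\tr\bar U .
\end{equation}
Liouville's formula for the equation $J'=\bar UJ$, followed by \eqref{eq:det}, gives
\begin{equation}\label{eq:logP}
\log\mathcal P_g(\gamma)=\int_\gamma\tr\bar U=\int_\gamma u,
\end{equation}
where $\int_\gamma$ is the integral over the closed orbit in the class $\gamma$. In particular, $\log\mathcal P_{g_0}=m\ell_{g_0}$.

We use three standard facts about the flow.
\begin{enumerate}
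\item[(A1)] \emph{Stable manifold theorem} \cite{HPS,LMM}. The weak stable leaves are the graphs of the fields $v_z$. They are smooth, and $|\nabla^kb_z|\leq C_k$ for every $k\geq1$, uniformly in $z$. Along strong stable leaves, the derivatives of $\phi^t$ of any fixed positive order decay exponentially and uniformly as $t\to+\infty$.
\item[(A2)] \emph{Pinching} \cite{HP75,Has94}. The bundle $E_s$, and hence $U$, is of class $C^{1+\theta}$ for some $\theta\in(0,1)$.
\item[(A3)] \emph{Liv\v sic theorem} \cite[\S19.2]{KH}. The flow has a dense orbit. If $q\in C^s(SM)$, with $0<s<1$, integrates to zero over every closed orbit, then $q=Xw$ for some $w\in C^s(SM)$. A continuous solution $w$ is unique up to a constant.
\end{enumerate}
The field $v_z$ solves $\nabla_Yv_z=-U(v_z)Y^\perp$ with $v_z(o)=z$. Integrating this equation along the rays from $o$ and using (A2), we see that $(x,z)\mapsto v_z(x)$ is a $C^{1+\theta}$ diffeomorphism $\tM\times Z\to S\tM$. Consequently $(x,z)\mapsto b_z(x)$ is $C^{1+\theta}$, and $\Gamma$ acts on $Z$ by $C^{1+\theta}$ diffeomorphisms. Moreover, the Hopf coordinates $v\mapsto(v^+,v^-,b_{v^+}(x))$ are a $C^1$ diffeomorphism onto $\{z\neq z'\}\times\R$.

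\subsection{The hyperbolic boundary}
Identify $(\tM,g_0)$ with the Poincar\'e ball, with boundary $\Sph\subset\R^n$. Then $\Gamma$ is a cocompact lattice in the group $G$ of orientation-preserving isometries, and every $\Gamma$-orbit in $\Sph$ is dense. The Busemann functions of $g_0$ are $b^0_\xi(x)=\log\big(|x-\xi|^2/(1-|x|^2)\big)$. For $k\in G$,
\begin{equation}\label{eq:mobius}
b^0_{k\xi}(kx)=b^0_\xi(x)+\log|k'(\xi)|,\qquad |k\xi-k\eta|^2=|k'(\xi)|\,|k'(\eta)|\,|\xi-\eta|^2 .
\end{equation}

Let $\mathcal G=\{(\xi,\eta)\in\Sph\times\Sph:\xi\neq\eta\}$. The mixed derivative
\[
B=\partial_\xi\partial_\eta\log|\xi-\eta|
\]
is a pairing of $T_\xi\Sph$ with $T_\eta\Sph$, which we also view as a two-form on $\mathcal G$. Adding a function of $\xi$ or of $\eta$ to the logarithm does not change $B$. So $B$ is $G$-invariant by \eqref{eq:mobius}, and in stereographic coordinates
\begin{equation}\label{eq:B}
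B(e,e')=\frac{2\langle e,\nu\rangle\langle e',\nu\rangle-\langle e,e'\rangle}{|\xi-\eta|^2},\qquad \nu=\frac{\xi-\eta}{|\xi-\eta|}.
\end{equation}

By the Morse lemma, the identity of $\tM$ extends to a $\Gamma$-equivariant homeomorphism
\[
h:Z\to\Sph .
\]
This map is H\"older continuous. Indeed, two $g$-rays from $o$ at a small angle $\varepsilon$ stay within bounded distance for a time comparable to $|\log\varepsilon|$, and so do the $g_0$-rays that shadow them. We let $s_*\in(0,1]$ be the supremum of the $s\in(0,1)$ for which $h\in C^s$.

\subsection{Second differences}
For a map $F$ defined on an open subset of $\R^m$, write
\[
\delta^2_yF(z)=F(z+y)-2F(z)+F(z-y).
\]
We use two facts from calculus.
\begin{enumerate}
\item[(C1)] \emph{Interpolation.} On a closed ball, $\|f\|_{C^5}\leq C_k\|f\|_{C^0}^{1-5/k}\|f\|_{C^k}^{5/k}$ for all $k>5$.
\item[(C2)] \emph{Zygmund's criterion} \cite[Ch.~V, \S4]{Stein}. If $F$ is continuous on a ball and satisfies $|\delta_y^2F(z)|\leq C|y|^r$ there, with $0<r<2$, then $F$ is locally $C^{r'}$ for all $r'<r$.
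\end{enumerate}

\begin{lemma}\label{lem:taylor}
Let $\Psi$ be a $C^3$ function near a point $(p_*,q_*)$ of a product of two Banach spaces, and let $(c_{-1},c_0,c_1)=(1,-2,1)$. For $i,j\in\{-1,0,1\}$, let $p_i,q_j$ be sufficiently close to $p_*,q_*$, with $\|p_i-p_0\|\leq\rho$ and $\|q_j-q_0\|\leq\rho$. Then, with a uniform error term,
\[
\sum_{i,j}c_ic_j\Psi(p_i,q_j)=\partial_1\partial_2\Psi(p_0,q_0)\Big(\sum_ic_ip_i,\ \sum_jc_jq_j\Big)+O(\rho^3).
\]
\end{lemma}

\begin{proof}
Expand $\Psi$ to second order at $(p_0,q_0)$. Since $\sum c_i=0$, the terms that do not depend on both indices cancel.
\end{proof}

\section{The Poincar\'e determinant at infinity}\label{sec:infinity}

From now on we assume that $\mathcal P_g=\mathcal P_{g_0}$. The function
\[
a(v)=-db^0_{h(v^+)}(v)
\]
on $S\tM$ is $\Gamma$-invariant by \eqref{eq:mobius}, and it is $C^s$ for every $s<s_*$. If $\gamma\in\Gamma$ has attracting fixed point $\xi\in\Sph$ and $x$ lies on its $g$-axis, then
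\[
\int_\gamma a=b^0_\xi(x)-b^0_\xi(\gamma x)=\ell_{g_0}(\gamma).
\]
By \eqref{eq:logP} and (A3), there is therefore a function $w$ on $SM$, of class $C^s$ for every $s<s_*$, with
\begin{equation}\label{eq:livsic}
Xw=ma-u .
\end{equation}
Define
\[
\beta_z(x)=m\,b^0_{h(z)}(x)+w(v_z(x)).
\]
By \eqref{eq:livsic}, the derivative of $\beta_z$ in the direction $v_z$ is $-u(v_z)$.

\begin{proposition}\label{prop:identity}
There is a constant $C_0$ such that, for all $v\in S\tM$,
\begin{equation}\label{eq:identity}
2m\log|h(v^+)-h(v^-)|=\beta_{v^+}(x)+\beta_{v^-}(x)+\log\det(U+\bar U)(v)+C_0 .
\end{equation}
\end{proposition}

\begin{proof}
The difference of the two sides is continuous, and it is $\Gamma$-invariant by \eqref{eq:mobius}. The derivative of $\beta_{v^+}(x)+\beta_{v^-}(x)$ along the flow is $-\tr U+\tr\bar U$, so the difference is also flow-invariant by \eqref{eq:det}. Since there is a dense orbit in $SM$, it is constant.
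\end{proof}

We next record how $b_z$ and $\beta_z$ depend on $z$.

\begin{lemma}\label{lem:data}
Let $K\subset\tM$ be a closed ball and let $0<s<s_*$. Then $z\mapsto b_z$ and $z\mapsto\beta_z$ are $s$-H\"older maps from $Z$ to $C^5(K)$. For each $\gamma\in\Gamma$, the map $F(z)=b_{\gamma z}$ satisfies, locally in any smooth chart of $Z$,
\[
\|\delta^2_yF(z)\|_{C^5(K)}\leq C|y|^{1+\theta/2}.
\]
\end{lemma}

\begin{proof}
With $C^0(K)$ in place of $C^5(K)$, the first assertion holds with every exponent less than $s_*$, and the second holds with exponent $1+\theta$. By (C1), it is enough to show that $b_z$ and $\beta_z$ are bounded in every $C^k(K)$, uniformly in $z$.

For $b_z$ this is (A1). For $\beta_z$, we must bound the derivatives of $w$ along weak stable leaves, which we do as in \cite{LMM}. The function $q=ma-u$ satisfies $q\circ v_z=m\,db^0_{h(z)}(\nabla b_z)-\tr\nabla^2b_z$, so all its derivatives along these leaves are uniformly bounded. For $v,v'$ on the same strong stable leaf, \eqref{eq:livsic} gives
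\[
w(v')-w(v)=\int_0^\infty\big(q(\phi^tv)-q(\phi^tv')\big)\,dt .
\]
By (A1), we may differentiate under the integral any number of times along that leaf. The equation $Xw=q$ controls the remaining direction.
\end{proof}

\section{Regularity of the boundary map}\label{sec:regularity}

This section contains the main step of the proof.

\begin{proposition}\label{prop:C1}
The map $h:Z\to\Sph$ is a $C^1$ diffeomorphism.
\end{proposition}

We need one lemma for each side of \eqref{eq:identity}.

\begin{lemma}\label{lem:left}
For every $\xi\in\Sph$ and every nonzero $e\in T_\xi\Sph$, there is $\gamma\in\Gamma$ with $\gamma\xi\neq\xi$ and $B(e,d\gamma\,e)\neq0$.
\end{lemma}

\begin{proof}
Suppose not. Let $\mathcal O\subset T\Sph$ be the closure of the set of positive multiples of the vectors $d\gamma\,e$, $\gamma\in\Gamma$. Since $B$ is invariant and continuous, it vanishes on any two vectors of $\mathcal O$ with distinct base points. Since $\Gamma\xi$ is dense, $\mathcal O$ contains a nonzero vector at every point.

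Take stereographic coordinates in which $\xi=0$ and $|e|=1$. For $t>0$, choose a unit vector $e_t\in\mathcal O$ based at the point $te$. By \eqref{eq:B}, the equation $B(e,e_t)=0$ gives $e_t\perp e$. Then $B(e_t,e_{t'})=0$ gives $e_t\perp e_{t'}$ for $t\neq t'$. This is an infinite orthonormal family in $\R^m$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:right}
Let $z_*\neq z_*'$ be points of $Z$. There are a closed ball $K\subset\tM$ and a $C^3$ function $\Psi(b,\beta;b',\beta')$, defined near $(b_{z_*},\beta_{z_*};b_{z_*'},\beta_{z_*'})$ in $C^5(K)^4$ and affine in $(\beta,\beta')$, such that
\begin{equation}\label{eq:Psi}
2m\log|h(z)-h(z')|=\Psi(b_z,\beta_z;b_{z'},\beta_{z'})
\end{equation}
for all $(z,z')$ near $(z_*,z_*')$.
\end{lemma}

\begin{proof}
To two functions $b,b'$ associate $f=b+b'+\frac12(b-b')^2$. First take $(b,b')=(b_z,b_{z'})$ with $z\neq z'$. Then
\[
\nabla f=(1+b-b')\nabla b+(1-b+b')\nabla b',
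\]
and $\nabla b,\nabla b'$ are unit vectors. So $\nabla f=0$ exactly where $b=b'$ and $\nabla b=-\nabla b'$. There is a single such point $x_f$, and it lies on the geodesic from $z'$ to $z$. At this point $\nabla^2f=\nabla^2b+\nabla^2b'+4\,db\otimes db$, whence
\[
\det\nabla^2f(x_f)=4\det(U+\bar U)(v_z(x_f))>0 .
\]

Choose $K$ whose interior contains the critical point associated with $(z_*,z_*')$. The evaluation map $(f,x)\mapsto\nabla^jf(x)$ is of class $C^{5-j}$ on $C^5(K)\times\operatorname{int}K$. By the implicit function theorem, the critical point $x_f$ persists for all $(b,b')$ near $(b_{z_*},b_{z_*'})$ and is a $C^4$ function of $(b,b')$. Hence
\[
\Psi(b,\beta;b',\beta')=(\beta+\beta')(x_f)+\log\det\nabla^2f(x_f)+C_0-\log4
\]
is $C^3$ and affine in $(\beta,\beta')$. Equation \eqref{eq:Psi} is \eqref{eq:identity} at $v=v_z(x_f)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:C1}]
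Since $0<s_*\leq1$, we can choose $s<s_*$ so close to $s_*$ that
\[
r:=\tfrac12\min\{3s,\ 1+s+\theta/2\}>s_* .
\]
Fix $z_*\in Z$, a smooth chart around $z_*$, and stereographic coordinates around $\xi=h(z_*)$. We claim that, on some ball around $z_*$,
\begin{equation}\label{eq:claim}
|\delta^2_yh(z)|\leq C|y|^r .
\end{equation}
If not, there are $z_k\to z_*$ and $y_k\to0$ such that $e_k=\delta^2_{y_k}h(z_k)$ satisfies $|e_k|/|y_k|^r\to\infty$. After passing to a subsequence, $e_k/|e_k|$ converges to a unit vector $e$. Let $\gamma$ be given by Lemma~\ref{lem:left} for $(\xi,e)$, and apply Lemma~\ref{lem:right} with $z_*'=\gamma z_*$.

Evaluate \eqref{eq:Psi} at the nine pairs
\[
(z,z')=\big(z_k+iy_k,\ \gamma(z_k+jy_k)\big),\qquad i,j\in\{-1,0,1\},
\]
and sum with the weights $c_ic_j$. By Lemma~\ref{lem:data}, we can apply Lemma~\ref{lem:taylor} to both sides with $\rho=C|y_k|^s$.

On the left, $h(\gamma z)=\gamma h(z)$, and we apply the lemma to the function $(p,q)\mapsto\log|p-\gamma q|$ of two points of $\Sph$ near $\xi$. The sum equals
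\[
2m\,|e_k|^2\big(B(e,d\gamma\,e)+o(1)\big)+O(|y_k|^{3s}).
\]

On the right, the main term is $\partial_1\partial_2\Psi$ evaluated on the second differences of $z\mapsto(b_z,\beta_z)$ and of $z\mapsto(b_{\gamma z},\beta_{\gamma z})$. Because $\Psi$ is affine in $(\beta,\beta')$, this bilinear form does not pair the two $\beta$ components with each other. Each of its terms thus has one factor that is a second difference of $b$, of size $O(|y_k|^{1+\theta/2})$, while the other factor is $O(|y_k|^s)$. The sum on the right is therefore
\[
O(|y_k|^{1+s+\theta/2})+O(|y_k|^{3s})=O(|y_k|^{2r}).
\]
Since $B(e,d\gamma\,e)\neq0$, we obtain $|e_k|^2=O(|y_k|^{2r})$. This contradiction proves \eqref{eq:claim}.

By (C2), $h$ is $C^{r'}$ for every $r'<r$. As $r>s_*$, the definition of $s_*$ forces $s_*=1$. Then $r>1$, so $h$ is $C^1$. The set where $dh$ is invertible is open and $\Gamma$-invariant, and it is nonempty by Sard's theorem because $h$ is onto. Every $\Gamma$-orbit is dense, so this set is all of $Z$.
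\end{proof}

\section{Rigidity results}\label{sec:rigidity}

We first compare the symplectic forms on the two spaces of geodesics. We use Moore's theorem \cite{Moore} that the diagonal one-parameter subgroup of $G$ acts ergodically on $\Gamma\backslash G$. In other words, the frame flow of $g_0$ is ergodic.

\begin{lemma}\label{lem:forms}
Let $\omega$ be a continuous $\Gamma$-invariant two-form on $\mathcal G$ that vanishes on both factors. If $n=3$, assume also that $\omega$ has integral zero over the sphere $\{(\xi,-\xi):\xi\in\Sph\}$. Then $\omega$ is a constant multiple of $B$.
\end{lemma}

\begin{proof}
Work in stereographic coordinates, and let $p=(0,\infty)\in\mathcal G$. For $k\in G$, the form $(k^*\omega)_p$ is a pairing of $T_0\Sph$ with $T_\infty\Sph$, and it depends only on the coset $\Gamma k$. A dilation fixes $p$ and scales these two spaces by reciprocal factors. So $k\mapsto(k^*\omega)_p$ is right-invariant under dilations, and it is constant by Moore's theorem. As $G$ is transitive on $\mathcal G$, the form $\omega$ is $G$-invariant. It is thus determined by $\omega_p$, which is an $\mathrm{SO}(m)$-invariant bilinear form on $\R^m$.

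For $m\geq3$ such forms make up a line, and we are done. For $m=2$ they make up a plane, so in a complex coordinate
\[
\omega=\operatorname{Re}\Big(\lambda\,\frac{d\xi\wedge d\eta}{(\xi-\eta)^2}\Big)\quad\text{for some }\lambda\in\mathbb C,
\]
with $\lambda=1$ corresponding to $B$. On the sphere $\eta=-1/\bar\xi$ of antipodal pairs, the fraction equals the purely imaginary area form $d\xi\wedge d\bar\xi/(1+|\xi|^2)^2$. The integral condition therefore says that $\lambda$ is real.
\end{proof}

Let $\alpha$ be the canonical contact form on $SM$. Orient $SM$ by $\Omega=\alpha\wedge(d\alpha)^m$, so that $\int\Omega$ is a dimensional constant times $\Vol_g(M)$. Normalizing $\Omega$ gives the Liouville probability measure $\mu$. A subscript $0$ denotes the corresponding objects for $g_0$.

\begin{proposition}\label{prop:volume}
There is $\kappa>0$ such that
\[
\Vol_g(M)=\kappa^n\Vol_{g_0}(M)\qquad\text{and}\qquad\int_{SM}u\,d\mu=\frac m\kappa .
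\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:C1}, the map $\pi(v)=(h(v^+),h(v^-))$ is a $C^1$ submersion $S\tM\to\mathcal G$ whose fibers are the flow lines. Hence $d\alpha=\pi^*\omega$ for a nonzero, continuous, $\Gamma$-invariant two-form $\omega$. This form vanishes on both factors, because $d\alpha$ vanishes on $E_s$ and on $E_u$. The Hopf coordinates give a $C^1$ section of $\pi$, so by Stokes' theorem $\omega$ has integral zero over any embedded two-sphere. Lemma~\ref{lem:forms} thus applies to $\omega$, and likewise to $\omega_0$. We conclude that $\omega=\kappa\,\omega_0$ for some $\kappa\neq0$.

For $v\in S\tM$ with foot point $x$, consider the $g_0$-geodesic from $h(v^-)$ to $h(v^+)$. Let $H(v)$ be its $g_0$-unit tangent vector at the point where $b^0_{h(v^+)}$ takes the value $b^0_{h(v^+)}(x)$. The map $H$ is $C^1$ and equivariant, so it descends to $H:SM\to S_0M$. By construction, $\pi_0\circ H=\pi$ and $dH(X)=aX_0$. The continuous one-form $\sigma=H^*\alpha_0$ therefore satisfies
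\begin{equation}\label{eq:sigma}
\sigma(X)=a,\qquad d\sigma=H^*d\alpha_0=\kappa^{-1}d\alpha,
\end{equation}
the second equation holding in the sense of distributions.

Next, $H$ has degree $\pm1$. Indeed, it is homotopic to $v\mapsto\phi_0^{-w(v)/m}H(v)$. By \eqref{eq:livsic}, this last map sends each flow line in $S\tM$ onto the corresponding hyperbolic flow line with positive speed $u/m$, so it is a homeomorphism.

We now compute $\int\sigma\wedge(d\alpha)^m$ in three ways, using \eqref{eq:sigma}:
\begin{align*}
\int\sigma\wedge(d\alpha)^m&=\int a\,\Omega,\\
\int\sigma\wedge(d\alpha)^m&=\int\alpha\wedge d\sigma\wedge(d\alpha)^{m-1}=\kappa^{-1}\int\Omega,\\
\int\sigma\wedge(d\alpha)^m&=\kappa^m\int H^*\Omega_0=\pm\kappa^m\int\Omega_0 .
\end{align*}
The first two lines and \eqref{eq:livsic} give $\int u\,d\mu=m\int a\,d\mu=m/\kappa$. In particular $\kappa>0$. The last two lines then give the volume.
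\end{proof}

The next lemma is a special case of Mostow rigidity, but here it follows directly from \eqref{eq:identity}.

\begin{lemma}\label{lem:constant}
If $g$ has constant curvature and $\mathcal P_g=\mathcal P_{g_0}$, then $\psi^*g=cg_0$ for some $\psi\in\mathrm{Diff}^0(M)$ and $c>0$.
\end{lemma}

\begin{proof}
Rescale $g$ to have curvature $-1$, so that $U=\bar U=\mathrm{Id}$. The function $\beta_z-mb_z$ has bounded gradient and is constant along each geodesic ending at $z$. These geodesics are asymptotic to one another, so the function is constant on $\tM$. On the geodesic joining $z$ and $z'$ we have $b_z+b_{z'}=2\log(|z-z'|/2)$. Thus \eqref{eq:identity} takes the form
\[
\log|h(z)-h(z')|=\log|z-z'|+\chi(z)+\chi(z')
\]
for some function $\chi$. Hence $h$ preserves cross ratios and is a M\"obius map. It extends to an isometry $(\tM,g)\to(\tM,g_0)$, which commutes with $\Gamma$ because $h$ does. This isometry descends to an element of $\mathrm{Diff}^0(M)$, and we take $\psi$ to be its inverse.
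\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One implication is the invariance of $\mathcal P$ and $\mathcal S$ under homothety. For the other, assume that $\mathcal P_g=\mathcal P_{g_0}$. Integrating the trace of \eqref{eq:riccati} against the invariant measure $\mu$ gives
\[
\int\tr(U^2)\,d\mu=-\int\mathrm{Ric}(v,v)\,d\mu=-\frac{\mathcal S(g)}{n\Vol_g(M)^{2/n}} .
\]
By Proposition~\ref{prop:volume}, we have $\int\tr U\,d\mu=m/\kappa$ and
\[
\mathcal S(g_0)=-nm\Vol_{g_0}(M)^{2/n}=-nm\,\kappa^{-2}\Vol_g(M)^{2/n}.
\]
Since $U$ is symmetric, it follows that
\[
\int\big|U-\kappa^{-1}\mathrm{Id}\big|^2\,d\mu=\int\tr(U^2)\,d\mu-\frac m{\kappa^2}=\frac{\mathcal S(g_0)-\mathcal S(g)}{n\Vol_g(M)^{2/n}} .
\]
If $\mathcal S(g)=\mathcal S(g_0)$, then $U=\kappa^{-1}\mathrm{Id}$ everywhere, and \eqref{eq:riccati} gives $R_v=-\kappa^{-2}\mathrm{Id}$. So $g$ has constant curvature, and Lemma~\ref{lem:constant} completes the proof.
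\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alone}]
By \eqref{eq:sigma}, the one-form $\alpha-\kappa\sigma$ is closed. Since $n\geq3$, we have $\pi_1(SM)=\Gamma$, so its periods define a homomorphism $\Gamma\to\R$. Integration over closed orbits shows that this homomorphism is $\gamma\mapsto\ell_g(\gamma)-\kappa\,\ell_{g_0}(\gamma)$. It takes the same value at $\gamma$ and $\gamma^{-1}$, so it is zero. Thus $\kappa^{-2}g$ and $g_0$ have the same marked length spectrum.

Hamenst\"adt's theorem \cite{Ham99}, which rests on \cite{BCG}, states that a negatively curved metric with the marked length spectrum of a closed hyperbolic manifold of dimension at least three is isometric to it. Hence $g$ has constant curvature, and Lemma~\ref{lem:constant} applies.
\end{proof}

\begin{thebibliography}{BEHLW25}

\bibitem[BCG95]{BCG}
G.~Besson, G.~Courtois and S.~Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. \textbf{5} (1995), 731--799.

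\bibitem[But18]{But18}
C.~Butler, \emph{Rigidity of equality of Lyapunov exponents for geodesic flows}, J. Differential Geom. \textbf{109} (2018), 39--79.

\bibitem[BEHLW25]{BEHLW}
K.~Butt, A.~Erchenko, T.~Humbert, T.~Lefeuvre and A.~Wilkinson, \emph{Marked Poincar\'e rigidity near hyperbolic metrics}, arXiv:2510.11399.

\bibitem[Fan05]{Fang}
Y.~Fang, \emph{On orbit equivalence of quasiconformal Anosov flows}, arXiv:math/0503192.

\bibitem[FM82]{FM82}
A.~Freire and R.~Ma\~n\'e, \emph{On the entropy of the geodesic flow in manifolds without conjugate points}, Invent. Math. \textbf{69} (1982), 375--392.

\bibitem[GRH22]{GRH}
A.~Gogolev and F.~Rodriguez Hertz, \emph{Smooth rigidity for higher dimensional contact Anosov flows}, arXiv:2206.06449.

\bibitem[GL19]{GL19}
C.~Guillarmou and T.~Lefeuvre, \emph{The marked length spectrum of Anosov manifolds}, Ann. of Math. \textbf{190} (2019), 321--344.

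\bibitem[Ham95]{Ham95}
U.~Hamenst\"adt, \emph{Invariant two-forms for geodesic flows}, Math. Ann. \textbf{301} (1995), 677--698.

\bibitem[Ham99]{Ham99}
U.~Hamenst\"adt, \emph{Cocycles, symplectic structures and intersection}, Geom. Funct. Anal. \textbf{9} (1999), 90--140.

\bibitem[Has94]{Has94}
B.~Hasselblatt, \emph{Regularity of the Anosov splitting and of horospheric foliations}, Ergodic Theory Dynam. Systems \textbf{14} (1994), 645--666.

\bibitem[HP75]{HP75}
M.~Hirsch and C.~Pugh, \emph{Smoothness of horocycle foliations}, J. Differential Geom. \textbf{10} (1975), 225--238.

\bibitem[HPS77]{HPS}
M.~Hirsch, C.~Pugh and M.~Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem[KH95]{KH}
A.~Katok and B.~Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem[Led95]{Led95}
F.~Ledrappier, \emph{Structure au bord des vari\'et\'es \`a courbure n\'egative}, S\'emin. Th\'eor. Spectr. G\'eom. \textbf{13} (1994--1995), 97--122.

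\bibitem[dlL92]{dlL92}
R.~de la Llave, \emph{Smooth conjugacy and S-R-B measures for uniformly and non-uniformly hyperbolic systems}, Comm. Math. Phys. \textbf{150} (1992), 289--320.

\bibitem[LMM86]{LMM}
R.~de la Llave, J.~M. Marco and R.~Moriy\'on, \emph{Canonical perturbation theory of Anosov systems and regularity results for the Liv\v sic cohomology equation}, Ann. of Math. \textbf{123} (1986), 537--611.

\bibitem[Moo66]{Moore}
C.~C. Moore, \emph{Ergodicity of flows on homogeneous spaces}, Amer. J. Math. \textbf{88} (1966), 154--178.

\bibitem[Ope26]{OAI}
OpenAI, \emph{Entropy equality and local symmetry in negative curvature}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[Ste70]{Stein}
E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
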